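\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\cN}{\mathbb N}
\newcommand{\cZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\title[Romanoff numbers in almost every base]
{Large gaps and many representations for Romanoff numbers in almost every base}
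\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 1950 Erd\H{o}s found integers $N$ with $\gg\log\log N$
representations as a prime plus a power of two. Radomskii has recently
found $\gg\log\log X$ consecutive integers below $X$ with no such
representation. Bounds of the same strength are known for Kalm\'ar's
sums $p+\lfloor a^n\rfloor$, where $a>1$ is real. We show that for
almost every $a$ both bounds can be raised to $(\log X)^{1-o(1)}$.
The same holds for $p+\lfloor\xi2^n\rfloor$ and almost every $\xi>0$.
The exponent $1$ is best possible for representations, and it is the
predicted exponent for gaps. We also determine the critical exponent
in a metric form of Erd\H{o}s's problem on additive complements to the
primes. The main tool is a lemma that controls a Selberg weight at a
random shift after conditions have been imposed at many earlier shifts.
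No unproved hypothesis is used.
\end{abstract}
\maketitle

\section{Introduction}

Write $\PP$ for the set of primes. For real $\xi>0$ and $a>1$, let
\[
 f_{\xi,a}(N)=\#\{n\ge1:\ N-\lfloor\xi a^n\rfloor\in\PP\},
 \qquad
 \cR_{\xi,a}=\{N\in\cN:\ f_{\xi,a}(N)\ge1\}.
\]
Thus $\cR_{1,2}$ consists of the Romanoff numbers $p+2^n$. By a block we
mean a set of consecutive integers. For $\cR\subseteq\cN$, let
$G_{\cR}(X)$ be the largest size of a block in $[1,X]$ that is disjoint
from $\cR$.

Romanoff~\cite{Romanoff} showed in 1934 that $\cR_{1,a}$ has positive
lower density when $a\ge2$ is an integer. Kalm\'ar asked whether this
remains true for every real $a>1$; see Erd\H{o}s~\cite{Erdos61}.
Ding~\cite{Ding} proved it for almost every $a$. He also proved that,
for almost every $a$, the set $\cR_{1,a}$ omits $X^{1-o(1)}$ integers
up to $X$.

The function $f_{\xi,a}$ has mean value $1/\log a$. We are concerned
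with its two extremes: how large it can be, and for how long it can
vanish. Erd\H{o}s~\cite{Erdos50} proved that
$f_{1,2}(N)\gg\log\log N$ for infinitely many $N$. Using Maynard's
theorem on dense clusters of primes~\cite{Maynard}, Chen and
Ding~\cite{ChenDing} extended this to arbitrary sets of summands of
logarithmic size. Their result gives
\begin{equation}\label{eq:known-f}
 \max_{N\le X}f_{\xi,a}(N)\gg\log\log X,
\end{equation}
whereas the trivial upper bound is $O(\log X)$.

For the other extreme, Kalmynin and Konyagin~\cite{KK} obtained
$G_{\cR_{1,2}}(X)\gg\log\log X/\log\log\log X$.
Radomskii~\cite{Rad1} removed the denominator by adapting the weights
of~\cite{LG}. In~\cite{Rad2} he showed that, for any set of nonnegative
integers with $B(X)$ elements up to $X$, its sum with $\PP$ misses a
block of size $\lfloor c\log X\log\log X/(B(X)+1)\rfloor$ in $[1,X]$.
In particular,
\begin{equation}\label{eq:known-G}
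 G_{\cR_{\xi,a}}(X)\gg\log\log X.
\end{equation}
A Poisson model suggests that, for a typical base, about
$X\exp(-H/\log a)$ blocks of size $H$ in $[1,X]$ miss $\cR_{\xi,a}$.
The longest such block should then have size of order $\log X$.

We replace $\log\log X$ by $(\log X)^{1-o(1)}$ in both
\eqref{eq:known-f} and \eqref{eq:known-G}, outside a null set of
parameters. Say that a statement holds for \emph{almost all} $(\xi,a)$
if it holds for almost every $a>1$ whenever $\xi>0$ is fixed, and also
for almost every $\xi>0$ whenever $a>1$ is fixed. This includes
$p+\lfloor a^n\rfloor$ for almost every $a$, and
$p+\lfloor\xi2^n\rfloor$ for almost every $\xi$.

\begin{theorem}\label{thm:gaps}
For almost all $(\xi,a)$ the following holds. Let $\eta>0$, let
$X\ge X_0(\xi,a,\eta)$, and let $H$ be an integer with
$1\le H\le(\log X)^{1-\eta}$. Then at least
$X\exp(-H(\log X)^\eta)$ blocks of size $H$ in $[1,X]$ are disjoint
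from $\cR_{\xi,a}$. In particular,
\[
 G_{\cR_{\xi,a}}(X)\ge(\log X)^{1-o(1)}\qquad(X\to\infty).
\]
\end{theorem}

\begin{theorem}\label{thm:reps}
For almost all $(\xi,a)$,
\[
 \max_{N\le X}f_{\xi,a}(N)=(\log X)^{1+o(1)}\qquad(X\to\infty).
\]
\end{theorem}

A set of nonnegative integers is an \emph{additive complement} to the
primes if its sum with $\PP$ contains every large integer.
Erd\H{o}s~\cite{Erdos54} produced a complement with
$B(X)\ll(\log X)^2$, and Radomskii~\cite{Rad2} proved that every
complement has $B(X)\gg\log X\log\log X$. For typical dilates of a set
whose elements are spread evenly over the dyadic scales, we show that
Erd\H{o}s's exponent is the right one. For $\cB\subset[1,\infty)$, put
\[
 B_k=\#\bigl(\cB\cap[2^k,2^{k+1})\bigr),\qquad
 \lfloor\xi\cB\rfloor=\{\lfloor\xi\beta\rfloor:\beta\in\cB\}.
\]

\begin{theorem}\label{thm:complements}
\textup{(i)} Let $0\le\kappa<1$, and suppose that
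$B_k\ll(k+1)^\kappa$ for $k\ge0$. Then, for almost every $\xi>0$,
\[
 G_{\PP+\lfloor\xi\cB\rfloor}(X)\ge(\log X)^{1-\kappa-o(1)}.
\]
In particular, $\lfloor\xi\cB\rfloor$ is not an additive complement to
the primes.

\textup{(ii)} There is a set $\cB$ with $B_k\le k$ for all $k\ge0$ such
that $\lfloor\xi\cB\rfloor$ is an additive complement to the primes for
almost every $\xi>0$.
\end{theorem}

Part (ii) is Erd\H{o}s's random construction together with Fubini's
theorem. We include it to show that the range of $\kappa$ in (i) cannot
be extended. The new results are metric: they do not improve
\eqref{eq:known-f} or \eqref{eq:known-G} for any prescribed pair, such
as $(\xi,a)=(1,2)$. We also prove no upper bound to match
Theorem~\ref{thm:gaps}.

In~\cite{LG,Maynard,Rad1} all the shifts enter one sieve weight, so they
must share one level of distribution. We give each shift its own
Selberg weight, and impose the conditions in order of size while
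revealing the digits of the parameter. Each new shift depends on fresh
digits. The difficulty is that these digits are far too few to outweigh
all the conditions already imposed. Lemma~\ref{lem:key} overcomes this
by a bounded number of Cauchy--Schwarz steps on rapidly growing scales.
The only facts about primes that we need are Mertens' estimates and the
prime number theorem.

Several ingredients have antecedents. Our weight is built from the same
local factors as those of~\cite{LG,Rad1}, and the small primes are left
out as they are there. Repeated Cauchy--Schwarz with a sieve majorant is
familiar from Green and Tao~\cite{GT}. Lacunary conditions were imposed
scale by scale by Peres and Schlag~\cite{PS}. Our hierarchy of scales is
similar in spirit to the pseudorandom generator of Nisan and
Zuckerman~\cite{NZ}.

\section{Notation}\label{sec:notation}

The letter $p$ is reserved for primes. The functions $\mu$, $\varphi$
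and $\omega$ are the M\"obius function, Euler's function and the number
of distinct prime factors. We use $\ind$ for indicators, $\Pr$ for
probability and $\E$ for expectation. Measure means Lebesgue measure.

For a periodic function $V$ on $\cZ$, let $\overline V$ be its mean over
a period. For an integer $\ell\ge1$, put
\[
 A_\ell V(u)=\frac1{2\ell+1}\sum_{|s|\le\ell}V(u+s),
 \qquad
 T_\ell V=(A_\ell V-\overline V)^2.
\]

Throughout, $0<\eps<1/10$ is fixed and
\begin{equation}\label{eq:parameters}
 L=\log X,\qquad z=\exp\bigl((\log L)^2\bigr),\qquad
 M=\lceil\exp(L^\eps)\rceil,\qquad D=X^{1/\log L}.
\end{equation}
Implied constants, and constants denoted by $C$, may depend on $\eps$ and
on the other fixed quantities. The value of $C$ may change between
occurrences. We always take $X$ large in terms of the fixed quantities.
Thus $L^C\le z$, $z^C\le M$ and $D^C\le X$ for every constant $C$ that
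arises.

\section{A lemma on random shifts}\label{sec:lemma}

\noindent\textit{The Selberg weight.}
Let $P=\prod_{z<p\le D}p$, and define
\[
 \psi_d(u)=\prod_{p\mid d}\frac{1-p\ind_{p\mid u}}{p-1},\qquad
 S=\sum_{\substack{d\mid P\\d\le D}}\frac1{\varphi(d)},\qquad
 \nu(u)=\frac1S\Biggl(\sum_{\substack{d\mid P\\d\le D}}\psi_d(u)\Biggr)^2.
\]
The function $\psi_p$ has mean $0$ and mean square $1/(p-1)$. By the
Chinese remainder theorem,
$\overline{\psi_d\psi_{d'}}=\ind_{d=d'}/\varphi(d)$ for $d,d'\mid P$.
Also $\psi_d(u)=1/\varphi(d)$ when $(u,P)=1$. Hence
\begin{equation}\label{eq:nu}
 \nu\ge0,\qquad\overline\nu=1,\qquad\nu(p)=S\quad(p>D).
\end{equation}
We have
\[
 \log D\le\sum_{d\le D}\frac{\mu(d)^2}{\varphi(d)}
 \le S\prod_{p\le z}\Bigl(1-\frac1p\Bigr)^{-1},
 \qquad
 S\le\prod_{p\le D}\Bigl(1-\frac1p\Bigr)^{-1},
\]
so Mertens' estimate gives
\begin{equation}\label{eq:S}
 L(\log L)^{-3}\ll S\ll L.
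\end{equation}

For an integer $K\ge1$, let $\cV(K)$ be the class of finite sums
\[
 V(u)=\sum_\iota c_\iota\prod_{j=1}^{r_\iota}\nu(u+h_{\iota,j})
 \qquad\text{with}\quad
 0\le r_\iota\le K,\quad\sum_\iota|c_\iota|\le L^K.
\]
The coefficients $c_\iota$ are real. The shifts $h_{\iota,j}$ are
arbitrary integers and need not be distinct. All these functions have
period $P$.

\begin{lemma}\label{lem:moments}
For every fixed $K$ there is an integer $C$ such that the following
statements hold.

\textup{(i)} If $V\in\cV(K)$, then $|\overline V|\le L^C$, and the
average of $V$ over any block of size at least $X/8$ is within
$X^{-1/2}$ of $\overline V$.

\textup{(ii)} If $V\in\cV(K)$ and $\ell\ge1$, then $T_\ell V\in\cV(C)$
and $\overline{T_\ell V}\le L^C/\ell$.

\textup{(iii)} If $r\le K$ and $h_1,\ldots,h_r$ are distinct integers
whose differences are at most $X$, then the mean of
$\prod_{j\le r}\nu(u+h_j)$ is $1+O(L^C/z)$.
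\end{lemma}

\begin{proof}
\textit{Expansion into residue classes.}
Multiplying out the local factors, we write the sum inside the square
in $\nu$ as $\sum_{e\mid P,\,e\le D}\eta_e\ind_{e\mid u}$, where
\[
 \eta_e=\mu(e)\frac e{\varphi(e)}
 \sum_{\substack{d\mid P/e\\d\le D/e}}\frac1{\varphi(d)}.
\]
Here $e/\varphi(e)=\sum_{d'\mid e}1/\varphi(d')$, and the products $dd'$
are distinct divisors of $P$ not exceeding $D$. Thus $|\eta_e|\le S$, and
squaring gives
\begin{equation}\label{eq:gamma}
 \nu(u)=\sum_{e\mid P}\gamma_e\ind_{e\mid u},\qquad
 |\gamma_e|\le S\,3^{\omega(e)},\qquad
 \sum_e|\gamma_e|\le SD^2.
\end{equation}
A product $\prod_{j\le r}\ind_{e_j\mid u+h_j}$ is either zero or the
indicator of one residue class modulo
$q=\operatorname{lcm}(e_1,\ldots,e_r)$. The sum of
$\prod_j3^{\omega(e_j)}$ over the tuples with a given $q$ is
$(4^r-1)^{\omega(q)}$. Put $\rho=4^K$. Then every $V\in\cV(K)$ has the
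form
\[
 V(u)=\sum_{q\mid P}\ \sum_{y\bmod q}c(q,y)\ind_{u\equiv y\ (\mathrm{mod}\ q)},
\]
with
\[
 \sum_y|c(q,y)|\le(LS)^K\rho^{\omega(q)},\qquad
 \sum_{q,y}|c(q,y)|\le(LSD^2)^K.
\]
The first bound gives
$|\overline V|\le(LS)^K\prod_{p\mid P}(1+\rho/p)\le L^C$. The number of
elements of a residue class in a block differs from its expected value
by at most $1$, so the second bound completes the proof of (i).

\medskip\noindent\textit{Moving averages.}
The inclusion $T_\ell V\in\cV(C)$ follows from (i) on expanding the
square. Let $\chi$ and $\chi'$ be the indicators of $y\bmod q$ and
$y'\bmod q'$, and put $g=(q,q')$. The mean over $u$ of
$\chi(u+s)\chi'(u+s')-1/(qq')$ equals
\[
 \frac{g\,\ind_{s-s'\equiv y-y'\ (\mathrm{mod}\ g)}-1}{qq'}.
\]
The sum of this over $|s'|\le\ell$ is at most $g/(qq')$ in absolute
value. Therefore
\[
 \overline{T_\ell V}
 \le\frac{(LS)^{2K}}{2\ell+1}\sum_{q,q'\mid P}
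 \frac{\rho^{\omega(q)+\omega(q')}}{\operatorname{lcm}(q,q')}
 =\frac{(LS)^{2K}}{2\ell+1}\prod_{p\mid P}
 \Bigl(1+\frac{2\rho+\rho^2}p\Bigr)
 \le\frac{L^C}\ell.
\]

\medskip\noindent\textit{Distinct shifts.}
By \eqref{eq:nu} and \eqref{eq:gamma},
\begin{equation}\label{eq:one}
 1=\sum_{e_1,\ldots,e_r\mid P}\ \prod_{j\le r}\frac{\gamma_{e_j}}{e_j}.
\end{equation}
A tuple with pairwise coprime entries contributes the same amount to
\eqref{eq:one} as to the mean in (iii). The remaining tuples contribute
to \eqref{eq:one}, in absolute value, at most
\[
 \binom r2\Biggl(\sum_{p>z}\frac9{p^2}\Biggr)
 S^r\prod_{p\mid P}\Bigl(1+\frac3p\Bigr)^r\le\frac{L^C}z.
\]
Such a tuple contributes to the mean only if its least common multiple
shares a prime factor with $\Delta=\prod_{j<j'}|h_j-h_{j'}|$. Since
$\omega(\Delta)\ll L$, these contributions total at most
\[
 S^r\Biggl(\sum_{\substack{p\mid\Delta\\p>z}}\frac\rho p\Biggr)
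 \prod_{p\mid P}\Bigl(1+\frac\rho p\Bigr)\le\frac{L^C}z.
\]
This proves (iii).
\end{proof}

\medskip\noindent\textit{Spread shifts.}
Let $\cF_0\subseteq\cdots\subseteq\cF_k$ be finite $\sigma$-algebras on
a probability space. We call a random integer $b$ \emph{spread} with
respect to $\cF_0,\ldots,\cF_k$ if there are nonrandom integers
\[
 \ell_i\ge M^{k+1-i}\qquad(0\le i\le k)
\]
with the following property. On each atom of $\cF_i$, the values of $b$
lie in a block of size $\ell_i$, and each value has conditional
probability at most $9/\ell_i$.

\begin{remark}\label{rem:spread}
We shall use the following example. Let $\tau$ be uniform on $[0,1)$,
let $Q_0\mid Q_1\mid\cdots\mid Q_k$ be positive integers, and let $\cF_i$
be generated by $\lfloor Q_i\tau\rfloor$. Suppose that $g$ is
continuously differentiable and that
\[
 \lambda\le g'\le2\lambda,\qquad
 \lambda/Q_i\ge M^{k+1-i}\quad(0\le i\le k),\qquad
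 0\le g(\tau)-b<4.
\]
Then $b$ is spread, with $\ell_i=\lceil2\lambda/Q_i\rceil+5$. Indeed,
$g$ varies by at most $2\lambda/Q_i$ on an atom of $\cF_i$. A given value
of $b$ confines $\tau$ to an interval of length at most $4/\lambda$, so
its conditional probability is at most $4Q_i/\lambda\le9/\ell_i$.
\end{remark}

In the next lemma, the weight $W_k$ may be as large as $z^{2k}$, which in
our applications can be much greater than $M$. What matters is that the
weight is built up gradually.

\begin{lemma}\label{lem:key}
Let $K$ be fixed, let $M^k\le X$, and let $b$ be spread with respect to
$\cF_0,\ldots,\cF_k$. Let $N$ be uniform on a block of size at least
$X/8$ and independent of $(\cF_k,b)$. For $0\le i\le k$, let $W_i\ge0$
be a function of $N$ and of the atom of $\cF_i$, and suppose that
\begin{equation}\label{eq:W}
 W_0\le1,\qquad W_i\le z^2W_{i-1},\qquad\E W_i\le2
 \qquad(1\le i\le k).
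\end{equation}
Let $V\in\cV(K)$ be nonnegative, with $\overline V\le v$. The function
$V$ may depend on the atom of $\cF_0$, but $v$ is nonrandom. Then
\[
 \E\bigl(W_kV(N-b)\bigr)\le54v+M^{-1/20}.
\]
\end{lemma}

\begin{proof}
\textit{Three inequalities.}
Let $U\in\cV(C)$ be a nonnegative function that may depend on the atom
of $\cF_0$, and suppose that $\overline U\le v'$. Write
\[
 \Phi_i(U)=\E\bigl(W_iU(N-b)\bigr).
\]
Using $W_0\le1$ and averaging first over $N$, we obtain from
Lemma~\ref{lem:moments}(i) that
\begin{equation}\label{eq:base}
 \Phi_0(U)\le v'+X^{-1/2}.
\end{equation}
The growth condition in \eqref{eq:W} gives
\begin{equation}\label{eq:back}
 \Phi_i(U)\le z^{2(i-i')}\Phi_{i'}(U)\qquad(0\le i'\le i\le k).
\end{equation}

Next fix $N$ and an atom of $\cF_i$. This determines $W_i$ and $U$. Let
$\cI$ be the block of size $\ell_i$ that contains the possible values of
$b$. The conditional expectation of $U(N-b)$ is at most
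\[
 \frac9{\ell_i}\sum_{y\in\cI}U(N-y)\le27\,A_{\ell_i}U(N-y_0)
 \qquad\text{for every }y_0\in\cI,
\]
because $\cI\subseteq[y_0-\ell_i,y_0+\ell_i]$ and $U\ge0$. We may take
$y_0=b$. Hence $\Phi_i(U)\le27\Phi_i(A_{\ell_i}U)$. Now
$A_{\ell_i}U\le v'+(T_{\ell_i}U)^{1/2}$, so the Cauchy--Schwarz
inequality and $\E W_i\le2$ yield
\begin{equation}\label{eq:step}
 \Phi_i(U)\le54v'+39\,\Phi_i(T_{\ell_i}U)^{1/2}.
\end{equation}

\medskip\noindent\textit{Choosing the scales.}
If $k=0$, the lemma follows from \eqref{eq:base}. Assume that $k\ge1$.
Put $J=\lceil L^{\eps/2}\rceil$, and let $s^*$ be the least integer with
$J^{s^*}>k$. Since $k\le L$, we have $1\le s^*\le2/\eps+1$. Define
\[
 i_s=k+1-J^s\quad(0\le s<s^*),\qquad i_{s^*}=0,
\]
and
\[
 V_0=V,\qquad V_{s+1}=T_{\ell_{i_s}}V_s\quad(0\le s<s^*).
\]
As $s^*$ is bounded, Lemma~\ref{lem:moments}(ii) places all the $V_s$ in
$\cV(C)$, for a constant $C$ depending only on $K$ and $\eps$. Since
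$\ell_{i_s}\ge M^{J^s}$ for $s<s^*$, it also shows that
$\overline{V_s}\le v_s$, where
\[
 v_0=v,\qquad v_{s+1}=M^{-J^s/2}.
\]

Put $\Theta_s=\Phi_{i_s}(V_s)$. For $s<s^*$ we have
$i_s-i_{s+1}\le J^{s+1}$, and \eqref{eq:parameters} gives
$z^{2J}\le M^{1/20}$. Applying \eqref{eq:step} and then \eqref{eq:back},
we find that
\begin{equation}\label{eq:recursion}
 \Theta_s\le54v_s+39\bigl(M^{J^s/20}\,\Theta_{s+1}\bigr)^{1/2}
 \qquad(0\le s<s^*).
\end{equation}

\medskip\noindent\textit{Solving the recursion.}
We claim that
\[
 \Theta_s\le M^{-J^{s-1}/4}\qquad(1\le s\le s^*).
\]
Since $J^{s^*-1}\le k$ and $M^k\le X$, inequality \eqref{eq:base} gives
$\Theta_{s^*}\le2v_{s^*}$. This proves the claim for $s=s^*$. If
$1\le s<s^*$ and the claim holds for $s+1$, then \eqref{eq:recursion}
gives
\[
 \Theta_s\le54M^{-J^{s-1}/2}+39M^{-J^s/10}\le M^{-J^{s-1}/4}.
\]
The claim follows by downward induction. Finally, \eqref{eq:recursion}
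with $s=0$ gives
\[
 \Phi_k(V)=\Theta_0\le54v+39M^{-1/10}\le54v+M^{-1/20}.\qedhere
\]
\end{proof}

\section{Proof of the result on gaps}\label{sec:gaps}

We first prove a translate lemma for a family of shifts depending on a
parameter. For $\lambda>0$, define the \emph{level} of $\lambda$ to be
the least integer $i\ge0$ with $\lambda\le M^i$.

\begin{lemma}\label{lem:translate}
Let $g_1,\ldots,g_m:[0,1]\to[0,\infty)$ be continuously differentiable,
with
\[
 \lambda_n\le g_n'\le2\lambda_n,\qquad0<\lambda_n\le X.
\]
Suppose that, for each $i\ge0$, at most $L^{1-2\eps}$ indices $n$ have
$\lambda_n$ of level $i$. Then, for all $\tau\in[0,1)$ outside a set of
measure at most $L^{-3}$, there are at least
\[
 \frac X3\exp\bigl(-12mL^{-1+\eps}\bigr)
\]
integers $N\in(X/2,X]$ for which none of the numbers
$N-\lfloor g_n(\tau)\rfloor$ is prime.
\end{lemma}

\begin{proof}
Put $\delta=L^{-1+\eps}$ and $\cI=(X/2,X]\cap\cZ$. Let $i(n)$ be the
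level of $\lambda_n$, and let $m_i$ be the number of $n$ with $i(n)=i$.
No level exceeds $L^{1-\eps}+1$, so $m\le L^2$.

\medskip\noindent\textit{The surviving integers.}
Take $\tau$ uniform on $[0,1)$, and set
\[
 \tau_i=\lfloor M^i\tau\rfloor/M^i,\qquad
 b_n=\lfloor g_n(\tau_{i(n)})\rfloor.
\]
Then $0\le g_n(\tau)-b_n<3$, so that
$\lfloor g_n(\tau)\rfloor\in\{b_n,b_n+1,b_n+2\}$. Put $\cA_{-1}=\cI$ and,
for $i\ge0$,
\[
 \cA_i=\{N\in\cI:\ N-b_n-y\notin\PP
 \text{ whenever }i(n)\le i\text{ and }y\in\{0,1,2\}\}.
\]
These sets decrease with $i$, and $\cA_i$ depends only on $\tau_i$. It is
enough to show that, with probability at least $1-L^{-3}$,
\begin{equation}\label{eq:decay}
 |\cA_i|\ge(1-6\delta m_i)|\cA_{i-1}|\qquad\text{for all }i\ge0.
\end{equation}
Indeed, $6\delta m_i\le6L^{-\eps}\le1/2$, so
$1-6\delta m_i\ge\exp(-12\delta m_i)$, and $|\cI|\ge X/3$.

Let $\Omega_k$ be the event that $|\cA_i|\ge|\cA_{i-1}|/2$ for all
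$0\le i\le k$. For an index $n$ with $i(n)=k+2\ge2$ and for
$y\in\{0,1,2\}$, let $\mathcal E_{n,y}$ be the event that $\Omega_k$
holds and
\begin{equation}\label{eq:bad}
 \#\{N\in\cA_k:\ N-b_n-y\in\PP\}>\delta|\cA_k|.
\end{equation}

\medskip\noindent\textit{Bounding the probability of $\mathcal E_{n,y}$.}
Put $r=\lceil12/\eps\rceil$. Let $\cH$ be the set of tuples
$\bm h=(h_1,\ldots,h_r)$ of distinct integers with $h_1=0$ and
$|h_j|<|\cI|$. Then
\[
 |\cI|^r\le|\cI|\,|\cH|\le(2|\cI|)^r.
\]
Choose $N\in\cI$ and $\bm h\in\cH$ uniformly, so that $N$, $\bm h$ and
$\tau$ are independent. Let $\cF_i$ be generated by $\bm h$ and $\tau_i$.
We have $M^{k+1}<\lambda_n\le X$. By Remark~\ref{rem:spread} with
$Q_i=M^i$, and the independence of $\bm h$, the integer $b_n$ is spread
with respect to $\cF_0,\ldots,\cF_k$.

For $0\le i\le k$, define $W_i=0$ off $\Omega_i$, and
\[
 W_i=\Bigl(\frac{|\cI|}{2|\cA_i|}\Bigr)^r
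 \prod_{j=1}^r\ind_{N+h_j\in\cA_i}\qquad\text{on }\Omega_i.
\]
The definition of $\Omega_i$ gives $W_0\le1$ and $W_i\le2^rW_{i-1}$. For
fixed $\tau$, the product of indicators is nonzero for at most
$|\cA_i|^r$ pairs $(N,\bm h)$, so $\E W_i\le1$. Thus \eqref{eq:W} holds.
The function
\[
 V(u)=\prod_{j=1}^r\nu(u+h_j-y)
\]
has mean at most $2$, by Lemma~\ref{lem:moments}(iii).
Lemma~\ref{lem:key} therefore gives
\begin{equation}\label{eq:upper}
 \E\bigl(W_kV(N-b_n)\bigr)\le109.
\end{equation}

Now fix $\tau\in\mathcal E_{n,y}$. Since $k\le L^{1-\eps}$, we have
$|\cA_k|\ge2^{-k-1}|\cI|\ge X^{1/2}$. At most $D$ of the primes in
\eqref{eq:bad} are at most $D$. Hence there are at least
$(\delta|\cA_k|/2)^r$ ordered $r$-tuples of distinct elements
$N_1,\ldots,N_r$ of $\cA_k$ for which every $N_j-b_n-y$ is a prime
exceeding $D$. Each tuple has the form $N_j=N+h_j$ for exactly one pair
$(N,\bm h)$, and $V(N-b_n)=S^r$ for this pair, by \eqref{eq:nu}. The
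average of $W_kV(N-b_n)$ over $(N,\bm h)$ is thus at least
\[
 \frac{(\delta|\cA_k|/2)^r}{(2|\cI|)^r}
 \Bigl(\frac{|\cI|}{2|\cA_k|}\Bigr)^rS^r
 =\Bigl(\frac{\delta S}8\Bigr)^r\ge L^{\eps r/2}\ge L^6,
\]
where we used \eqref{eq:S}. Comparison with \eqref{eq:upper} shows that
$\Pr(\mathcal E_{n,y})\le109L^{-6}$. There are at most $3L^2$ such
events, so their union has probability at most $L^{-3}$.

\medskip\noindent\textit{Completing the induction.}
Suppose that none of the events $\mathcal E_{n,y}$ occurs. We prove
\eqref{eq:decay} by induction, noting that it implies
$|\cA_i|\ge|\cA_{i-1}|/2$. There are at most $\delta|\cI|$ primes up to
$X$, and $b_n\ge0$. Hence
\[
 |\cA_{i-1}\setminus\cA_i|\le3\delta m_i|\cI|\qquad(i=0,1).
\]
This gives \eqref{eq:decay} for $i=0$, and then for $i=1$. Let $i=k+2$,
and assume \eqref{eq:decay} for all smaller indices. Then $\Omega_{k+1}$
holds, so \eqref{eq:bad} fails whenever $i(n)=i$. As
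$\cA_{k+1}\subseteq\cA_k$, we obtain
\[
 |\cA_{k+1}\setminus\cA_{k+2}|\le3\delta m_i|\cA_k|
 \le6\delta m_i|\cA_{k+1}|.
\]
This proves \eqref{eq:decay} and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
\textit{Localizing the parameter.}
Fix one of $\xi$ and $a$, and call the other $t$. By countable
additivity, we may restrict $t$ to a fixed compact interval $I$, which
lies in $(1,\infty)$ if $t=a$ and in $(0,\infty)$ if $t=\xi$. Cover $I$
by $O(L^2)$ intervals $[t_0,t_0+L^{-2})$ with $t_0\in I$. On one of them,
write
\[
 t=t_0+\tau L^{-2},\qquad x_n(\tau)=\xi a^n,\qquad\Lambda_n=x_n'(0).
\]
Thus $\Lambda_n=\xi nt_0^{n-1}L^{-2}$ if $t=a$, and
$\Lambda_n=a^nL^{-2}$ if $t=\xi$. In both cases there are constants
$1<a_1<a_2$, independent of $X$ and $t_0$, such that
\begin{equation}\label{eq:slopes}
 L^{-2}\ll\Lambda_1\le1,\qquad
 a_1\le\frac{\Lambda_{n+1}}{\Lambda_n}\le a_2,\qquad
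 x_n(0)\ll L^2\Lambda_n\qquad(n\ge1).
\end{equation}
If $x_n(0)\le X$, then $n\ll L$ and $(1+L^{-2})^n\le2$. For such $n$,
direct differentiation gives
\begin{equation}\label{eq:distortion}
 \Lambda_n\le X,\qquad
 \Lambda_n\le x_n'(\tau)\le2\Lambda_n,\qquad
 |x_n''(\tau)|\le\Lambda_n\qquad(0\le\tau\le1).
\end{equation}

\medskip\noindent\textit{Applying the translate lemma.}
Let $1\le H\le L^{1-4\eps}$, and consider the functions
\[
 x_n(\tau)+j\qquad(x_n(0)\le X,\ 0\le j<H).
\]
There are $O(HL)$ of them. By \eqref{eq:slopes}, each level contains
$O(\log M+\log L)=O(L^\eps)$ of the numbers $\Lambda_n$. So each level
accounts for at most $L^{1-2\eps}$ of the functions, and
Lemma~\ref{lem:translate} applies.

Let $N$ be one of the integers provided by that lemma. Then
$N-j-\lfloor\xi a^n\rfloor$ is not prime when $0\le j<H$ and
$x_n(0)\le X$. When $x_n(0)>X$, this number is not positive. Hence the
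block $\{N-H+1,\ldots,N\}$ is disjoint from $\cR_{\xi,a}$. We obtain at
least $\frac13X\exp(-CHL^\eps)$ such blocks in $[1,X]$.

\medskip\noindent\textit{The exceptional parameters.}
Summing over $H$ and over the intervals covering $I$, we see that the
last conclusion holds for all $H\le L^{1-4\eps}$, unless $t$ lies in a
set of measure $O(L^{-2})$. These measures have a finite sum as $X$ runs
through the powers of two. By the Borel--Cantelli lemma, almost every
$t\in I$ is exceptional for only finitely many of them. For general $X$
we use the largest power of two not exceeding $X$. This gives the
assertion for every $\eta\ge5\eps$. Letting $\eps$ run through a
sequence tending to zero completes the proof.
\end{proof}

\section{Proof of the result on representations}\label{sec:reps}

We begin with shifts that depend linearly on the parameter. Let $R\ge1$
be an integer, put $\beta_0=1$, and let the real numbers
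$\alpha_i,\beta_i$ satisfy
\begin{equation}\label{eq:linear}
 0\le\alpha_i\le X^{1/2},\qquad
 M\beta_{i-1}\le\beta_i\le X^{1/2}\qquad(1\le i\le R).
\end{equation}
In particular, $M^R\le X^{1/2}$ and $R\le L$. Define
\[
 Q_0=1,\qquad M_i=\lfloor\beta_i/Q_{i-1}\rfloor,\qquad Q_i=M_iQ_{i-1}.
\]
By induction, $M_i\ge M$ and $1\le\beta_i/Q_i<1+1/M_i$.

Let $\tau$ be uniform on $[0,1)$. Put $\tau_i=\lfloor Q_i\tau\rfloor/Q_i$,
and let $\cF_i$ be generated by $\tau_i$. The digit
$d_i=Q_i(\tau_i-\tau_{i-1})$ is uniform on $\{0,\ldots,M_i-1\}$ and
independent of $\cF_{i-1}$. Set
\[
 b_i=\lfloor\alpha_i+\beta_i\tau_{i-1}\rfloor+d_i.
\]
The difference $\alpha_i+\beta_i\tau-b_i$ is the sum of a fractional
part, the number $d_i(\beta_i/Q_i-1)\in[0,1)$, and the number
$\beta_i(\tau-\tau_i)\in[0,2)$. Therefore
\begin{equation}\label{eq:approx}
 0\le\alpha_i+\beta_i\tau-b_i<4.
\end{equation}
The integer $b_i$ is $\cF_i$-measurable. Since $\beta_i/Q_l\ge M^{i-l}$
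for $l<i$, Remark~\ref{rem:spread} shows that $b_i$ is spread with
respect to $\cF_0,\ldots,\cF_{i-1}$.

Put $\nu^*=\min(\nu,z)$. The following lemma says that the values of
$\nu^*$ at these shifts behave independently on average, even when $R$
is so large that $D^R$ far exceeds $X$.

\begin{lemma}\label{lem:product}
Assume \eqref{eq:linear}. For $1\le i\le R$, let $\cH_i$ be a nonrandom
set of at most two integers, of diameter at most $X$. Let $N$ be uniform
on a block of size at least $X/8$ and independent of $\tau$. Then
\[
 \Biggl|\,\E\prod_{i=1}^R\prod_{h\in\cH_i}\nu^*(N+h-b_i)-1\Biggr|
 \le z^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $W_i$ be the part of the product with indices up to $i$, so that
$W_0=1$ and $W_i\le z^2W_{i-1}$. We show that
\begin{equation}\label{eq:increment}
 |\E W_i-\E W_{i-1}|\le L^C/z,
\end{equation}
with $C$ independent of $i$, provided that $\E W_l\le2$ for all $l<i$.
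Since $RL^C/z\le z^{-1/2}$, the lemma then follows by induction.

Put
\[
 F(u)=\prod_{h\in\cH_i}\nu(u+h),\qquad
 F^*(u)=\prod_{h\in\cH_i}\nu^*(u+h),\qquad
 F^+(u)=F(u)\sum_{h\in\cH_i}\nu(u+h).
\]
We have $0\le F-F^*\le F^+/z$, because $F(u)=F^*(u)$ unless one of the
factors of $F(u)$ exceeds $z$.

Let $\ell=\lfloor M^{1/2}\rfloor$. Given $N$ and $\cF_{i-1}$, the integer
$b_i$ is uniform on a block of size $M_i\ge M$. As $0\le F^*\le z^2$,
translating $b_i$ by at most $\ell$ changes the conditional expectation
of $F^*(N-b_i)$ by at most $z^2\ell/M\le1/z$. Hence
\[
 \E W_i=\E\bigl(W_{i-1}\,A_\ell F^*(N-b_i)\bigr)+O(1/z).
\]
Moreover,
\[
 |A_\ell F^*-1|\le|\overline F-1|+(T_\ell F)^{1/2}+z^{-1}A_\ell F^+.
\]
The first term is $O(L^C/z)$, by Lemma~\ref{lem:moments}(iii). The
nonnegative functions $T_\ell F$ and $A_\ell F^+$ lie in $\cV(C)$, and
their means are at most $L^C/\ell$ and $L^C$, respectively.
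Lemma~\ref{lem:key} with $k=i-1$ gives
\[
 \E\bigl(W_{i-1}T_\ell F(N-b_i)\bigr)\le z^{-2},\qquad
 \E\bigl(W_{i-1}A_\ell F^+(N-b_i)\bigr)\le55L^C.
\]
Using the Cauchy--Schwarz inequality for the term $(T_\ell F)^{1/2}$, we
obtain \eqref{eq:increment}.
\end{proof}

To pass from the weights to primes, we write the parameter as a sum of
two independent variables. Averaging over the second one makes each
shifted integer nearly uniformly distributed, so that the prime number
theorem can be applied.

\begin{lemma}\label{lem:primes}
Assume \eqref{eq:linear}. There is a set of $\theta\in[0,2)$, of measure
at least $(\log L)^{-7}$, with the following property. For some integer
$N\in(X/4,X/2]$ depending on $\theta$, at least $R(\log L)^{-4}$ indices
$i$ are such that $N-\alpha_i-\beta_i\theta$ is within distance $5$ of a
prime.
\end{lemma}

\begin{proof}
Let $\sigma$ be uniform on $[0,1)$ and independent of $\tau$, and put
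$c_i=b_i+\lfloor\beta_i\sigma\rfloor$. By \eqref{eq:linear} and
\eqref{eq:approx},
\begin{equation}\label{eq:c}
 0\le\alpha_i+\beta_i(\tau+\sigma)-c_i<5,\qquad
 0\le b_i\le2X^{1/2},\qquad0\le c_i\le3X^{1/2}.
\end{equation}
Let $\cI=(X/4,X/2]\cap\cZ$ and $w(N)=\prod_{i\le R}\nu^*(N-c_i)$. We
compare the random quantities
\[
 Z_1=\frac1{|\cI|}\sum_{N\in\cI}w(N),\qquad
 Z_2=\frac1{|\cI|}\sum_{N\in\cI}w(N)\,\#\{k\le R:\ N-c_k\in\PP\}.
\]

\medskip\noindent\textit{The second moment of $Z_1$.}
With $N$ uniform on $\cI$, we have
\[
 \E Z_1^2\le\frac1{|\cI|}\sum_{|h|<|\cI|}\E\bigl(w(N)w(N+h)\bigr).
\]
The term $h=0$ is at most $z^{2R}\le M^R\le X^{1/2}$. For $h\ne0$ we fix
$\sigma$ and apply Lemma~\ref{lem:product}. It follows that
\begin{equation}\label{eq:Z1}
 \E Z_1^2\le3.
\end{equation}

\medskip\noindent\textit{The distribution of one shifted integer.}
Fix $k\le R$, and define the nonrandom function
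\[
 \Psi_k(u)=\E\prod_{i\ne k}\nu^*(u+c_k-c_i).
\]
Put
\[
 \cU=(X/4,\ X/2-3X^{1/2}]\cap\cZ,\qquad
 \cU'=(X/4+2X^{1/2},\ X/2-3X^{1/2}]\cap\cZ.
\]
Each of $\cU$, $\cU'$ and $\cI$ has $X/4+O(X^{1/2})$ elements, and
$\cU'\subseteq\cU+b_k\subseteq\cI$ for every $\tau$. We claim that
\begin{equation}\label{eq:flat}
 \sum_{u\in\cU}\bigl(\Psi_k(u)-1\bigr)^2\ll Xz^{-1/2}.
\end{equation}

The substitution $N=u+b_k$ gives
\[
 u+c_k-c_i=N+h_i(\sigma)-b_i,\qquad
 h_i(\sigma)=\lfloor\beta_k\sigma\rfloor-\lfloor\beta_i\sigma\rfloor.
\]
All terms are nonnegative, so for a lower bound we may restrict $N$ to
$\cU'$. Fixing $\sigma$ and applying Lemma~\ref{lem:product}, we get
\begin{equation}\label{eq:first}
 \sum_{u\in\cU}\Psi_k(u)\ge|\cU'|\,(1-z^{-1/2}).
\end{equation}

For the second moment, apply the Cauchy--Schwarz inequality in the
variable $\tau$ alone, and then extend the range of $N$ to $\cI$. With
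$\sigma'$ an independent copy of $\sigma$, and $N$ uniform on $\cI$, this
gives
\[
 \sum_{u\in\cU}\Psi_k(u)^2\le|\cI|\ \E\prod_{i\ne k}
 \nu^*\bigl(N+h_i(\sigma)-b_i\bigr)\,
 \nu^*\bigl(N+h_i(\sigma')-b_i\bigr).
\]
Fix $\sigma$ and $\sigma'$. Let $l$ be the number of $i\in\{1,\ldots,R\}$
with $\beta_i|\sigma-\sigma'|<4$; these are the indices $i\le l$. If
$i>l$ and $i\ne k$, then $|\beta_k-\beta_i|\ge\beta_i/2$, and so
$|(\beta_k-\beta_i)(\sigma-\sigma')|\ge2$. Since $h_i(\sigma)$ differs
from $(\beta_k-\beta_i)\sigma$ by less than $1$, we have
$h_i(\sigma)\ne h_i(\sigma')$.

Bound each pair of factors with $i\le l$ by $z^2$, and apply
Lemma~\ref{lem:product} to the others. The expectation over $N$ and
$\tau$ is then at most $z^{2l}(1+z^{-1/2})$. For $1\le j\le R$ we have
$\Pr(l\ge j)\le8/\beta_j\le8M^{-j}$. Consequently,
\[
 \sum_{u\in\cU}\Psi_k(u)^2
 \le|\cI|\,(1+z^{-1/2})\Biggl(1+8\sum_{j\ge1}\frac{z^{2j}}{M^j}\Biggr)
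 =\frac X4+O(Xz^{-1/2}).
\]
Together with \eqref{eq:first}, this proves \eqref{eq:flat}.

\medskip\noindent\textit{Counting the primes.}
By \eqref{eq:flat}, the Cauchy--Schwarz inequality and the prime number
theorem,
\[
 \sum_{p\in\cU}\Psi_k(p)\ge|\cU\cap\PP|-O(Xz^{-1/4})\gg X/L.
\]
For a prime $p\in\cU$ we have $p+c_k\in\cI$ by \eqref{eq:c}, and
$\nu^*(p)=S$ by \eqref{eq:nu} and \eqref{eq:S}. Thus
\begin{equation}\label{eq:Z2}
 \E Z_2\ge\frac S{|\cI|}\sum_{k\le R}\sum_{p\in\cU}\Psi_k(p)
 \gg\frac{RS}L\gg\frac R{(\log L)^3}.
\end{equation}

Let $\mathcal E$ be the event that, for some $N\in\cI$, at least
$R(\log L)^{-4}$ indices $k$ have $N-c_k\in\PP$. Then
\[
 Z_2\le R(\log L)^{-4}Z_1+RZ_1\ind_{\mathcal E}.
\]
Taking expectations and using \eqref{eq:Z1} and \eqref{eq:Z2}, we obtain
\[
 (\log L)^{-3}\ll(\log L)^{-4}+\Pr(\mathcal E)^{1/2}.
\]
Hence $\Pr(\mathcal E)\ge(\log L)^{-7}$. On $\mathcal E$, the number
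$\theta=\tau+\sigma$ has the required property, by \eqref{eq:c}. The
density of $\tau+\sigma$ is at most $1$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reps}]
The upper bound holds because only $O(\log X)$ exponents $n$ satisfy
$\xi a^n\le X$. For the lower bound, localize the parameter as in the
proof of Theorem~\ref{thm:gaps}, and keep the notation $x_n(\tau)$ and
$\Lambda_n$. We shall show that
\begin{equation}\label{eq:goal}
 \max_{N\le X}f_{\xi,a}(N)\ge L^{1-3\eps}
\end{equation}
for all $\tau\in[0,1)$ outside a set of measure at most $L^{-2}$. The
theorem then follows from the same Borel--Cantelli argument as before.

\medskip\noindent\textit{Choosing the exponents.}
Put
\[
 R=\lfloor L^{1-2\eps}\rfloor,\qquad\Gamma=M^{2R},\qquad
 q_1=\lfloor L^\eps/10\rfloor,
\]
so that $\Gamma^{q_1}\le X^{1/4}$. For $1\le j\le q_1R$, let $n(j)$ be
the least $n$ with $\Lambda_n\ge M^{2j}$. By \eqref{eq:slopes},
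\[
 M^{2j}\le\Lambda_{n(j)}\le a_2M^{2j},\qquad x_{n(j)}(0)\le X^{1/3}.
\]
These exponents are therefore distinct and satisfy
\eqref{eq:distortion}, and $x_{n(j)}\le X^{1/2}$ on $[0,1]$.

\medskip\noindent\textit{One trial.}
A \emph{cell of order} $q$ is an interval
$[y\Gamma^{-q},(y+1)\Gamma^{-q})\subseteq[0,1)$ with $y\in\cZ$. Call a
cell \emph{good} if \eqref{eq:goal} holds at each of its points. Let
$2\le q<q_1$, and take a cell of order $q$ with left endpoint $\tau^*$.
Write its points as $\tau=\tau^*+\frac12\theta\Gamma^{-q}$ with
$0\le\theta<2$. For $1\le i\le R$, put
\[
 n_i=n(qR+i),\qquad\alpha_i=x_{n_i}(\tau^*),\qquad
 \beta_i=\tfrac12\Gamma^{-q}x_{n_i}'(\tau^*).
\]
Then $\frac12M^{2i}\le\beta_i\le a_2M^{2i}$, so \eqref{eq:linear} holds.
Since $\Lambda_{n_i}\le a_2\Gamma^{q+1}$, Taylor's formula and
\eqref{eq:distortion} give
\[
 |x_{n_i}(\tau)-\alpha_i-\beta_i\theta|\le a_2\Gamma^{1-q}\le1.
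\]
Also, $x_{n_i}$ varies by at most $2a_2$ on a cell of order $q+1$.

Suppose that a subcell of order $q+1$ contains a point whose coordinate
$\theta$ has the property in Lemma~\ref{lem:primes}, and let $N$ be the
corresponding integer. At every point $\tau$ of this subcell, at least
$R(\log L)^{-4}$ indices $i$ are such that
$N-\lfloor x_{n_i}(\tau)\rfloor$ is within distance $2a_2+7$ of a prime.
By the pigeonhole principle, some integer $N'$ with $|N'-N|\le2a_2+7$
satisfies
\[
 f_{\xi,a}(N')\gg R(\log L)^{-4}.
\]
Since $N'\le X$, the subcell is good. By Lemma~\ref{lem:primes}, good
subcells make up a proportion at least $\frac12(\log L)^{-7}$ of every
cell of order $q$.

\medskip\noindent\textit{Repeating the trial.}
Apply this for $q=2,\ldots,q_1-1$ in turn. The points that lie in no good
cell form a set of measure at most
\[
 \Bigl(1-\tfrac12(\log L)^{-7}\Bigr)^{q_1-2}\le L^{-2}.
\]
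Thus \eqref{eq:goal} holds outside a set of the required measure, and
the theorem is proved.
\end{proof}

\section{Other sets of summands}\label{sec:sets}

\begin{proof}[Proof of Theorem~\ref{thm:complements}]
(i) Fix $\xi_0>0$, and write $\xi=\xi_0(1+\tau)$ with $0\le\tau<1$. Take
$\eps<(1-\kappa)/4$ and $H=\lfloor L^{1-\kappa-4\eps}\rfloor$. Consider
the functions
\[
 \xi_0\beta(1+\tau)+j\qquad(\beta\in\cB,\ \xi_0\beta\le X,\ 0\le j<H),
\]
whose derivatives are $\xi_0\beta$. The elements $\beta$ for which
$\xi_0\beta$ has a given level lie in $O(L^\eps)$ dyadic intervals, each
containing $O(L^\kappa)$ elements of $\cB$. So each level accounts for
$O(L^{1-3\eps})$ functions, and Lemma~\ref{lem:translate} applies.
Elements with $\xi_0\beta>X$ occur in no representation of an integer up
to $X$. Hence
\[
 G_{\PP+\lfloor\xi\cB\rfloor}(X)\ge H
\]
for all $\tau$ outside a set of measure at most $L^{-3}$. Apply the
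Borel--Cantelli lemma with $X$ running through the powers of two. Then
let $\eps$ tend to zero along a sequence, and let $\xi_0$ run through
the numbers $2^j$ with $j\in\cZ$. This proves (i).

(ii) For each $k\ge1$, choose $k$ points uniformly from $[2^k,2^{k+1})$,
with all choices independent. Let $\cB$ be the resulting set. Fix
$\xi>0$. Given a large integer $N$, choose $k$ so that $Y=\xi2^k$ lies in
$(N/8,N/4]$. If $\beta$ is uniform on $[2^k,2^{k+1})$, then
$\lfloor\xi\beta\rfloor$ takes each integer value in $[Y,2Y-1]$ with
probability $1/Y$. By the prime number theorem,
$N-\lfloor\xi\beta\rfloor$ is prime with probability $(1+o(1))/\log N$.
Since $k=(1+o(1))\log N/\log2$, we obtain
\[
 \Pr\bigl(N\notin\PP+\lfloor\xi\cB\rfloor\bigr)
 \le\Bigl(1-\frac{1+o(1)}{\log N}\Bigr)^k=N^{-1/\log2+o(1)}.
\]
As $1/\log2>1$, these probabilities have a finite sum. For each fixed
$\xi$, the set $\lfloor\xi\cB\rfloor$ is therefore almost surely an
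additive complement to the primes. By Fubini's theorem, almost every
choice of $\cB$ has this property for almost every $\xi>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ChenDing}
Y.-G.~Chen and Y.~Ding.
\emph{Quantitative results of the Romanov type representation functions}.
arXiv:2204.12287.

\bibitem{Ding}
Y.~Ding.
\emph{On two Romanoff type problems of Erd\H{o}s}.
Preprint, arXiv:2503.22700.

\bibitem{Erdos50}
P.~Erd\H{o}s.
\emph{On integers of the form $2^k+p$ and some related problems}.
Summa Brasil. Math. \textbf{2} (1950), 113--123.

\bibitem{Erdos54}
P.~Erd\H{o}s.
\emph{Some results on additive number theory}.
Proc. Amer. Math. Soc. \textbf{5} (1954), 847--853.

\bibitem{Erdos61}
P.~Erd\H{o}s.
\emph{Some unsolved problems}.
Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{6} (1961), 221--254.

\bibitem{GT}
B.~Green and T.~Tao.
\emph{The primes contain arbitrarily long arithmetic progressions}.
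Ann. of Math. (2) \textbf{167} (2008), 481--547.

\bibitem{KK}
A.~B.~Kalmynin and S.~V.~Konyagin.
\emph{Large gaps between Romanov numbers} (in Russian).
Chebyshevskii Sb. \textbf{27} (2026), no.~2, 180--186.

\bibitem{Maynard}
J.~Maynard.
\emph{Dense clusters of primes in subsets}.
Compos. Math. \textbf{152} (2016), 1517--1554.

\bibitem{NZ}
N.~Nisan and D.~Zuckerman.
\emph{Randomness is linear in space}.
J. Comput. System Sci. \textbf{52} (1996), 43--52.

\bibitem{LG}
OpenAI.
\emph{Improved Long Gaps Between Primes}.
Preprint, 2026.
\url{https://github.com/openai/LongGapsBetweenPrimes}.

\bibitem{PS}
Y.~Peres and W.~Schlag.
\emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and
Diophantine approximation}.
Bull. Lond. Math. Soc. \textbf{42} (2010), 295--300.

\bibitem{Rad1}
A.~Radomskii.
\emph{Large gaps between Romanoff numbers}.
Preprint, arXiv:2609.38408, 2026.

\bibitem{Rad2}
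A.~Radomskii.
\emph{Additive complements to the primes and large gaps between Romanoff
numbers}.
Preprint, arXiv:2610.14127, 2026.

\bibitem{Romanoff}
N.~P.~Romanoff.
\emph{\"Uber einige S\"atze der additiven Zahlentheorie}.
Math. Ann. \textbf{109} (1934), 668--678.

\end{thebibliography}
\end{document}
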